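# Concave matching on the line: the critical exponent, and fluctuations for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n$ be the optimal cost of matching two samples of $n$ i.i.d. real points, with cost $|x-y|^\alpha$ and $0<\alpha<1$. At the critical exponent $\alpha=1/2$ we prove that $M_n/(\sqrt n\log n)$ converges almost surely. For every $\alpha$ we prove that $(M_n-\mathbb EM_n)/\sqrt n$ converges in law to a non-Gaussian functional of the Brownian bridge. We also obtain the second term of $\mathbb EM_n$, and extend the known non-critical limit theorems to sharp tail conditions.

## 1. Introduction

Fix $\alpha\in(0,1)$. Let $X,X_i,Y_i$ be i.i.d. with law $\mu$ on $\mathbb R$ and distribution function $F$. Let $f$ be the density of the absolutely continuous part of $\mu$. Put
$$M_n=\min_{\sigma\in\mathfrak S_n}\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^\alpha,\qquad G=\sqrt2\,B\circ F,$$
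where $B$ is a standard Brownian bridge.

### Previous results

For $\alpha<1/2$, Barthe and Bordenave [BB] proved that $n^{\alpha-1}M_n$ converges for uniform laws. Upper bounds for all $\alpha$ are in [BL] and [CDES]. The latter paper shows that the Dyck matching has mean cost of order $n^{1-\alpha}$, $\sqrt n\log n$ or $\sqrt n$, according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$. It conjectures the same orders for the optimum.

The strongest limit theorem known to us is that of Goldman and Trevisan [GT, Theorem 1.1]:

* If $\alpha>1/2$ and $\mu$ has bounded support, then $M_n/\sqrt n$ converges in law to the Kantorovich–Young norm of $G$.
* If $\alpha<1/2$ and $\mathbb E|X|^\beta<\infty$ for some $\beta>4\alpha/(1-2\alpha)$, then $n^{\alpha-1}M_n\to c_\alpha\int f^{1-\alpha}$ completely.

In both cases the expectations also converge. They leave open the exponent $\alpha=1/2$, and unbounded supports for $\alpha>1/2$.

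More recently, leading constants were shown to exist on the two-dimensional torus [AGGT], and fluctuation limits were found for the quadratic cost on tori [FM]. These works do not treat concave costs on the line.

### New results

Set $\theta=\max(1-\alpha,\tfrac12)$ and
$$b_n=n^{1-\alpha}\ \ (\alpha<\tfrac12),\qquad b_n=\sqrt n\log n\ \ (\alpha=\tfrac12),\qquad b_n=\sqrt n\ \ (\alpha>\tfrac12).$$
Our tail condition is
$$\int_1^\infty t^{\alpha-1}\,\mathbb P(|X|>t)^\theta\,dt<\infty. \tag{T}$$
It holds if $\mathbb E|X|^\beta<\infty$ for some $\beta>\alpha/\theta$.

**Theorem 1 (first order).**

(a) For each $\alpha\le1/2$ there is $c_\alpha\in(0,\infty)$ such that, for every $\mu$ satisfying (T),
$$\frac{M_n}{b_n}\longrightarrow c_\alpha\int f^{1-\alpha}<\infty\qquad\text{almost surely and in }L^1.$$
Moreover $\frac1{4\sqrt\pi}\le c_{1/2}\le\frac1{2\sqrt\pi}$.

(b) The convergence in (a) is complete if $\mathbb E|X|^{2\alpha/(1-\alpha)}<\infty$. For $\alpha<1/2$ this condition is also necessary.

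(c) Let $\alpha>1/2$. If (T) holds, $M_n/\sqrt n$ converges in law, together with its first two moments. If (T) fails, $M_n/\sqrt n\to\infty$ in probability.

The fluctuation theorem needs some notation. Let $\mathcal S$ be the space of right-continuous step functions $g:\mathbb R\to\mathbb R$ with finitely many jumps and $g(-\infty)=g(+\infty)$. Define
$$\|g\|=\sup\Big\{\int\phi\,dg:[\phi]_\alpha\le1\Big\},\qquad[\phi]_\alpha=\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{|x-y|^\alpha}.$$
Kantorovich duality and Birkhoff's theorem give
$$M_n=\|g_n\|,\qquad g_n=\sum_{i=1}^n\big(1_{[X_i,\infty)}-1_{[Y_i,\infty)}\big).$$

Call a sequence of finite grids $\pi_m\subset\mathbb R$ *exhausting* if the mesh tends to $0$, the extreme points tend to $\pm\infty$, and each atom of $\mu$ lies in $\pi_m$ for all large $m$. For $\pi_m=\{t_0<\dots<t_l\}$ and a function $u$, put $u^m=\sum_{i=1}^lu(t_{i-1})1_{[t_{i-1},t_i)}\in\mathcal S$.

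**Theorem 2 (fluctuations).** Let $\alpha\in(0,1)$ and $\mathbb E|X|^{2\alpha}<\infty$. The limit
$$Z=\lim_{m\to\infty}\big(\|G^m\|-\mathbb E\|G^m\|\big)$$
exists in $L^2$ and does not depend on the exhausting sequence. Moreover,
$$\frac{M_n-\mathbb EM_n}{\sqrt n}\Rightarrow Z,\qquad\frac{\operatorname{Var}M_n}{n}\to\operatorname{Var}Z.$$
With $\sigma^2=2\sup_{[\phi]_\alpha\le1}\operatorname{Var}\phi(X)$, we have
$$\operatorname{Var}Z\le\frac{\sigma^2}2,\qquad\lim_{\lambda\to+\infty}\lambda^{-2}\log\mathbb Ee^{\lambda Z}=\frac{\sigma^2}2. \tag{1}$$
In particular, $Z$ is neither constant nor Gaussian unless $\mu$ is a point mass.

The moment condition is necessary for $M_n\in L^2$, since $M_n\ge|\sum_i(|X_i|^\alpha-|Y_i|^\alpha)|$. The variable $Z$ is a renormalized Kantorovich–Young norm of $G$. It exists also for $\alpha\le1/2$, where Young integration is unavailable.

**Theorem 3 (second order).** Let $\alpha\le1/2$. Suppose $\mu$ has a compactly supported density satisfying $\int|f(x+h)-f(x)|\,dx=O(|h|^s)$ for some $s>1-2\alpha$; bounded variation suffices. Then there is $d\in\mathbb R$ such that
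$$\mathbb EM_n=c_\alpha b_n\int f^{1-\alpha}+d\sqrt n+o(\sqrt n).$$
Consequently $n^{-1/2}\big(M_n-c_\alpha b_n\int f^{1-\alpha}\big)\Rightarrow Z+d$.

For example, for uniform points on $[0,1]$ and $\alpha=1/2$, the variable $M_n/\sqrt n-c_{1/2}\log n$ converges in law. We do not determine the exact value of $c_{1/2}$.

**The critical normalization.** The May 2023 version of [GT] quotes an upper bound of order $\sqrt{n\log n}$ in its equation (1.2), and conjectures convergence at that scale. Theorem 1 shows that the bound as quoted there, and the conjecture, are false.

The larger order can also be checked directly for uniform points. Let $\Lambda_I$ be the tent function of height $|I|^{1/2}$ on a dyadic interval $I$. By Ciesielski's theorem, all finite sums $\sum\pm\Lambda_I$ have uniformly bounded $\frac12$-Hölder seminorm. Also $\mathbb E|\int\Lambda_I\,dg_n|\asymp\sqrt n\,|I|$ when $|I|\ge1/n$. So each of $\log_2n$ scales contributes order $\sqrt n$.

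**Method.** The key step is Lemma 5: the failure of the cost to be additive over a partition is Lipschitz in the *uniform* norm, although the cost itself is not continuous in that norm. We then sum these defects over scales, in the spirit of sewing lemmas such as [Lê].

We use the Efron–Stein inequality and two consequences of the Komlós–Major–Tusnády theorems [KMT] (see also [EK, Chapter 7, §5]).

* **(K1)** One can couple $g_n$ and $G$ so that $\mathbb E\sup|n^{-1/2}g_n-G|^2\to0$.
* **(K2)** Let $S_\lambda$ be the difference of two independent Poisson counting processes of rate $\lambda$ on $[0,1]$. It can be coupled with a standard Brownian motion $W$ so that $\mathbb E\sup_{[0,1]}|S_\lambda-\sqrt{2\lambda}\,W|\le C\log(2+\lambda)$.

## 2. The additivity defect

Call a set $U$ *elementary* if $1_U\in\mathcal S$. These are the finite unions of bounded intervals $[a,b)$ and the complements of such unions. Put $p(U)=\|1_U\|$. Then $p([a,b))=(b-a)^\alpha$ and $p(U^c)=p(U)$.

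The first part of the next lemma is the known decomposition of concave matchings into layers; see [Mc, DSS, Bu]. Deducing submodularity from such a formula is classical [Lo].

**Lemma 4.** For $g\in\mathcal S$ and elementary $U,V$,
$$\|g\|=\int_{\mathbb R}p(\{g>h\})\,dh,\qquad p(U\cup V)+p(U\cap V)\le p(U)+p(V).$$

*Proof.* In the first formula, "$\le$" is the triangle inequality.

For "$\ge$", first let $g$ be integer-valued with jumps $\pm1$, and match upward to downward jumps optimally. There are no matched pairs $\{a,c\},\{b,d\}$ with $a<b<c<d$. Indeed, if the jumps at $a,b$ have opposite signs, then $\{a,b\},\{c,d\}$ is cheaper. Otherwise $\{a,d\},\{b,c\}$ is cheaper, by strict concavity.

So the jumps between two matched points are matched among themselves, and sum to zero. Two matched jumps therefore cross the same gap between levels $k$ and $k+1$. The matching thus splits into matchings for the functions $1_{\{g>k\}}$, which gives "$\ge$".

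For general integer-valued $g$, split each jump into unit jumps at spacing $\varepsilon$. This changes $g$ and each $1_{\{g>k\}}$ by $O(\varepsilon^\alpha)$ in seminorm, and we let $\varepsilon\to0$. Rational values follow by homogeneity. Real values follow because both sides are continuous in the finitely many values of $g$.

Finally, $p(U\cup V)+p(U\cap V)=\|1_U+1_V\|\le p(U)+p(V)$. ∎

For a nonempty elementary set $P$, define the local cost
$$A_P(g)=\big\|(g-\min\nolimits_Pg)1_P\big\|.$$
It is positively homogeneous and depends only on $g|_P$ modulo constants. Also $A_{\mathbb R}(g)=\|g\|$. For bounded $P$ the condition $g(-\infty)=g(+\infty)$ is not needed. The triangle inequality gives
$$|A_P(g+u)-A_P(g)|\le\|u1_P\|+p(P)\sup\nolimits_P|u|. \tag{2}$$
In particular, for $I=[a,b)$,
$$|A_I(g\pm1_{[x,\infty)})-A_I(g)|\le2|I|^\alpha1_{\{x\in I\}}. \tag{3}$$

For a partition $\mathcal P=\{P_1,\dots,P_r\}$ of $P$ into nonempty elementary sets, put
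$$D_{\mathcal P}=A_P-\sum_iA_{P_i},\qquad L_{\mathcal P}=\sum_ip(P_i).$$
Write $\operatorname{osc}_Pu=\sup_Pu-\inf_Pu$.

**Lemma 5.** For all $g,g'\in\mathcal S$,
$$|D_{\mathcal P}(g)-D_{\mathcal P}(g')|\le L_{\mathcal P}\operatorname{osc}_P(g-g').$$

*Proof.* For elementary $U\subset P$ let $\chi(U)=\sum_ip(U\cap P_i)-p(U)$. We claim that $\chi$ is nondecreasing. It suffices to consider $U\subset U'$ with $U'\setminus U$ inside a single $P_i$. Submodularity, applied to $U$ and $U'\cap P_i$, gives
$$p(U')+p(U\cap P_i)\le p(U)+p(U'\cap P_i).$$
This says $\chi(U)\le\chi(U')$.

Let $\varepsilon=\frac12\operatorname{osc}_P(g-g')$. After adding constants, we may assume that $g,g'\ge0$ and $|g-g'|\le\varepsilon$ on $P$. By Lemma 4, for nonempty elementary $Q\subset P$,
$$A_Q(g)=\int_0^\infty p(Q\cap\{g>h\})\,dh-p(Q)\min\nolimits_Qg.$$
Hence
$$D_{\mathcal P}(g)=-\mathcal J(g)-p(P)\min\nolimits_Pg+\sum_ip(P_i)\min\nolimits_{P_i}g,$$
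where $\mathcal J(g)=\int_0^\infty\chi(P\cap\{g>h\})\,dh$.

Monotonicity of $\chi$ gives $\mathcal J(g)\le\mathcal J(g'+\varepsilon)=\mathcal J(g')+\varepsilon\chi(P)$, and the same holds with $g,g'$ exchanged. Each minimum changes by at most $\varepsilon$. The total change is thus at most $\varepsilon(\chi(P)+p(P)+L_{\mathcal P})=2\varepsilon L_{\mathcal P}$. ∎

Therefore $D_{\mathcal P}$ extends to uniform limits of step functions, with the same bound and homogeneity. In particular $D_{\mathcal P}(G)$ is defined, and so is $D_{\mathcal P}(W)$ when $P\subset[0,1)$.

Write $D_I$ for the defect of the bisection of an interval $I=[a,b)$. Then $D_I(0)=0$ and
$$|D_I(g)-D_I(g')|\le2|I|^\alpha\operatorname{osc}_I(g-g'). \tag{4}$$
Let $\mathcal D_k(K)$ be the partition of a bounded interval $K$ into $2^k$ equal intervals. For an integer-valued step function $g$, (3) gives $\sum_{I\in\mathcal D_k(K)}A_I(g)=O(2^{-k\alpha})$. Telescoping yields the absolutely convergent expansion
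$$A_K(g)=\sum_{k\ge0}\ \sum_{I\in\mathcal D_k(K)}D_I(g). \tag{5}$$

## 3. Proof of Theorem 2

Write $\overline\xi=\xi-\mathbb E\xi$ for an integrable random variable $\xi$.

Let $T_mx$ be the smallest point of $\pi_m$ that is $\ge x$, or $\max\pi_m$ if there is none. Then $T_mx\to x$. After discarding finitely many $m$, we also have $|T_mx|\le|x|+1$. If $u$ is the distribution function of a signed measure $\nu$ of total mass zero, then $du^m=(T_m)_\#\nu$.

The largest $\mu$-mass of a component of $\mathbb R\setminus\pi_m$ tends to zero. Since $B$ is continuous and vanishes at $0$ and $1$, we get $\sup|G^m-G|\to0$ almost surely and in $L^2$.

**Step 1: small scales and tails have small variance.** For an integer $r\ge1$, partition $\mathbb R$ into $O=\mathbb R\setminus[-r,r)$ and $2r^2$ intervals of length $1/r$. Write
$$\|g\|=H_r(g)+R_r(g),$$
where $H_r$ is the defect of this partition and $R_r$ is the sum of the local costs.

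Move one sample point from $x$ to $x'$, and put $w=\max(|x|,|x'|)$. By (3), the sum of the costs of the small intervals changes by at most $4r^{-\alpha}$. By (2), $A_O(g_n)$ changes by at most $4w^\alpha1_{\{w\ge r\}}$. The Efron–Stein inequality gives
$$\operatorname{Var}R_r(g_n)\le n\,\omega_r^2,\qquad\omega_r^2:=C\Big(r^{-2\alpha}+\mathbb E\big[(|X|+1)^{2\alpha};\,|X|+1\ge r\big]\Big). \tag{6}$$
Note that $\omega_r\to0$.

The same bound holds for $g_n^m$, which corresponds to the samples $T_mX_i,T_mY_i$. As $n\to\infty$, $n^{-1/2}g_n^m\Rightarrow G^m$ in a finite-dimensional space, on which $R_r$ is continuous by (2). Variance is lower semicontinuous under convergence in law, so
$$\operatorname{Var}R_r(G^m)\le\omega_r^2. \tag{7}$$

**Step 2: convergence.** By Lemma 5, $H_r(G^m)\to H_r(G)$ in $L^2$ for each fixed $r$. By (7), $Z_m:=\overline{\|G^m\|}$ is within $\omega_r$ of $\overline{H_r(G^m)}$ in $L^2$. So $(Z_m)$ is Cauchy, and its limit $Z$ is within $\omega_r$ of $\overline{H_r(G)}$. Thus $Z=\lim_r\overline{H_r(G)}$, which does not depend on the grids.

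Under the coupling (K1), Lemma 5 gives $n^{-1/2}H_r(g_n)-H_r(G)\to0$ in $L^2$. Together with (6), this yields
$$\limsup_n\mathbb E\big(n^{-1/2}\overline{M_n}-Z\big)^2\le4\omega_r^2.$$
Letting $r\to\infty$ proves convergence in law and convergence of the variance.

**Step 3: the upper bounds in (1).** The Gaussian variable $\int\phi\,dG^m$ has variance $2\operatorname{Var}\phi(T_mX)$. So $\|G^m\|$ is an even, $\sigma_m$-Lipschitz function $\Phi$ of a standard Gaussian vector, where
$$\sigma_m=\sigma+\big(2\mathbb E|T_mX-X|^{2\alpha}\big)^{1/2}\to\sigma.$$
Gaussian concentration gives $\mathbb Ee^{\lambda Z_m}\le e^{\lambda^2\sigma_m^2/2}$. Since $\Phi$ is even, its Hermite expansion has no term of degree one. Hence $\operatorname{Var}Z_m\le\frac12\mathbb E|\nabla\Phi|^2\le\sigma_m^2/2$. Both bounds pass to $Z$ by Fatou's lemma.

**Step 4: the lower bound in (1).** We may assume $\sigma>0$. Take $\phi$ with $[\phi]_\alpha\le1$ and $s^2:=2\operatorname{Var}\phi(X)>0$. The Wiener integral
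$$\zeta=\frac{\sqrt2}s\int_0^1\phi(F^{-1}(t))\,dB(t)$$
is standard normal. The function $u(t)=\mathbb E[\zeta G(t)]$ is the distribution function of $\nu=\frac2s(\phi-\mathbb E\phi(X))\mu$. The process $\Gamma=G-\zeta u$ is independent of $\zeta$, and $\mathbb E\sup|\Gamma|<\infty$.

We have $\int\phi\,d\nu=s$, and $\int|T_mx-x|^\alpha\,d|\nu|\to0$ by Cauchy–Schwarz. Given $0<\varepsilon<s/2$, we can therefore fix $j$ with $\|u^j\|\ge s-\varepsilon$ and $\|u^m-u^j\|\le\varepsilon$ for all $m\ge j$.

Let $\mathcal P$ be the partition of $\mathbb R$ into the intervals of $\pi_j$ and the complement of their union. The function $u^j$ is constant on each cell. By Lemma 5, for every $g\in\mathcal S$,
$$\|g+\zeta u^j\|-\|g\|=D_{\mathcal P}(g+\zeta u^j)-D_{\mathcal P}(g)\ge|\zeta|\,\|u^j\|-2L_{\mathcal P}\operatorname{osc}_{\mathbb R}g.$$
Taking $g=\Gamma^m$ gives
$$\|G^m\|\ge\|\Gamma^m\|+(s-2\varepsilon)|\zeta|-4L_{\mathcal P}\sup|\Gamma|.$$
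Also $\mathbb E\|G^m\|\le\mathbb E\|\Gamma^m\|+\|u^j\|+\varepsilon$. Hence $\mathbb E[Z_m\mid\zeta]\ge(s-2\varepsilon)|\zeta|-C$, with $C$ independent of $m$. The same bound then holds for $Z$. By Jensen's inequality, for $\lambda>0$,
$$\log\mathbb Ee^{\lambda Z}\ge\tfrac12\lambda^2(s-2\varepsilon)^2-C\lambda.$$
Since $s-2\varepsilon$ can be arbitrarily close to $\sigma$, (1) follows.

If $Z$ were Gaussian or constant, the limit in (1) would force $\operatorname{Var}Z=\sigma^2$. The variance bound would then give $\sigma=0$, which holds only for point masses. ∎

## 4. The homogeneous Poisson problem

In this section $\alpha\le1/2$. Put $a(\lambda)=\mathbb EA_{[0,1)}(S_\lambda)$. By (3), $a$ is $4$-Lipschitz, and $a(0)=0$. By scaling, $\mathbb EA_I(S_\lambda)=|I|^\alpha a(\lambda|I|)$ for intervals $I\subset[0,1)$.

**Proposition 6.** There are real constants $c_\alpha,c'_\alpha$ such that, for $\lambda>0$,
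$$a(\lambda)=\begin{cases}c_\alpha\lambda^{1-\alpha}+c'_\alpha\sqrt\lambda+O(\log(2+\lambda)),&\alpha<1/2,\\ c_\alpha\sqrt\lambda\log\lambda+c'_\alpha\sqrt\lambda+O(\log(2+\lambda)),&\alpha=1/2.\end{cases}$$

*Proof.* For $N\in\{2,3\}$, let $\mathcal P_N$ split $[0,1)$ into $N$ equal intervals. Lemma 5 and (K2) give
$$a(\lambda)-N^{1-\alpha}a(\lambda/N)=\sqrt{2\lambda}\;\mathbb ED_{\mathcal P_N}(W)+O(\log(2+\lambda)).$$
Let $\ell(\lambda)=\lambda^{\alpha-1/2}$ if $\alpha<1/2$, and $\ell(\lambda)=\log\lambda$ if $\alpha=1/2$. In both cases $\ell(\lambda)-\ell(\lambda/N)$ is a nonzero multiple of $\lambda^{\alpha-1/2}$. So we can choose $\gamma$ such that $w(\lambda)=\lambda^{\alpha-1}a(\lambda)-\gamma\ell(\lambda)$ satisfies, as $\lambda\to\infty$,
$$w(\lambda)-w(\lambda/2)=O(\lambda^{\alpha-1}\log\lambda),\qquad w(\lambda)-w(\lambda/3)\to\delta$$
for some $\delta\in\mathbb R$.

By the first relation, $w_\infty(\lambda)=\lim_kw(2^k\lambda)$ exists locally uniformly on $(0,\infty)$, and $w(\lambda)-w_\infty(\lambda)=O(\lambda^{\alpha-1}\log\lambda)$. The function $w_\infty$ is continuous and invariant under doubling, hence bounded.

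The second relation gives $w_\infty(\lambda)-w_\infty(\lambda/3)=\delta$ for all $\lambda$, so boundedness forces $\delta=0$. Since $\log3/\log2$ is irrational, $w_\infty$ is constant. Multiplying by $\lambda^{1-\alpha}$ proves the claim for large $\lambda$. For bounded $\lambda$ it is trivial. ∎

**Proposition 7.** We have $c_\alpha>0$, and $\frac1{4\sqrt\pi}\le c_{1/2}\le\frac1{2\sqrt\pi}$.

*Proof.* Let $S$ be the two-sided walk that jumps up at rate $1$ and down at rate $1$, with $S(0)=0$. Let $\tau$ be the first positive time at which it hits $-1$. The reflection principle and the local limit theorem give
$$q(r):=\mathbb P(\tau>r)=\mathbb P(S(r)\in\{0,1\})\sim(\pi r)^{-1/2}.$$
Put $Q(\lambda)=\mathbb E(\tau\wedge\lambda)^\alpha=\int_0^\lambda\alpha r^{\alpha-1}q(r)\,dr$. By scaling and Lemma 4,
$$\lambda^\alpha a(\lambda)=\mathbb E\sum_{k\ge\min_{[0,\lambda)}S}p(U_k),\qquad U_k=[0,\lambda)\cap\{S>k\}.$$

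*Upper bound.* Match the two ends of each component of each $U_k$, as in the Dyck matching of [CDES]. At most $\operatorname{osc}_{[0,\lambda)}S$ components start at $0$. Every other component starts at an upward jump, and its length is at most a copy of $\tau\wedge\lambda$. Hence
$$\lambda^\alpha a(\lambda)\le\lambda Q(\lambda)+C\lambda^{\alpha+1/2}.$$

*Lower bound.* The jumps of $S$ between $k$ and $k+1$ form *layer* $k$. An *$r$-cluster* is a maximal run of consecutive jumps in one layer whose gaps are at most $r$.

Seen from a jump, the preceding gap and the successive following gaps in its layer are independent copies of $\tau$. This follows from the Mecke formula, symmetry and the strong Markov property. So $r$-clusters start at rate $2q(r)$. The size of a cluster is geometric, and is odd with probability $1/(2-q(r))\ge1/2$. Its diameter $\Delta$ has mean $\mathbb E[\tau;\tau\le r]/q(r)\le Cr$, because $q(r)\asymp(1+r)^{-1/2}$.

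For $r<\lambda/2$, the expected number of odd $r$-clusters inside $(r,\lambda-r)$ is therefore at least
$$2q(r)\int_r^{\lambda-r}\Big(\tfrac12-\mathbb P(\Delta\ge\lambda-r-t)\Big)dt\ge q(r)(\lambda-Cr).$$
With $C\ge2$, this last lower bound is trivially valid for $r\ge\lambda/2$ too.

Such a cluster in layer $k$ is at distance more than $r$ from all other endpoints of $U_k$. Being odd, it meets an edge longer than $r$ in an optimal matching for $U_k$. Each edge meets at most two clusters. The cost of a matching equals $\int_0^\infty\alpha r^{\alpha-1}\#\{\text{edges longer than }r\}\,dr$, so
$$\lambda^\alpha a(\lambda)\ge\frac12\int_0^\lambda\alpha r^{\alpha-1}q(r)(\lambda-Cr)\,dr\ge\frac\lambda2Q(\lambda)-C\lambda^{\alpha+1/2}.$$

For $\alpha<1/2$ the two bounds give $\frac12\mathbb E\tau^\alpha\le c_\alpha\le\mathbb E\tau^\alpha$. For $\alpha=1/2$, use $Q(\lambda)\sim(\log\lambda)/(2\sqrt\pi)$. ∎

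## 5. The mean for general laws

Let $\psi(x)=\min(x,\sqrt x)$, a concave function. For a finite measure $\rho$, let $S^\rho$ be the difference of the counting functions of two independent Poisson processes of intensity $\rho$. For any interval $I$, bounded or not, counting jumps and Doob's inequality give
$$\mathbb E\operatorname{osc}_IS^\rho\le C\psi(\rho(I)).$$

We use two couplings. Sharing the points of intensity $\rho\wedge\rho'$ makes $S^\rho-S^{\rho'}$ a copy of $S^{|\rho-\rho'|}$. Taking independent Poisson$(n)$ numbers of the $X_i$ and the $Y_i$ couples $g_n$ with $S^{n\mu}$. These give
$$\mathbb E\operatorname{osc}_I(S^\rho-S^{\rho'})\le C\psi(|\rho-\rho'|(I)),\qquad\mathbb E\operatorname{osc}_I(g_n-S^{n\mu})\le2\sqrt n\,\mu(I). \tag{8}$$
Since $\sqrt n\,\mu(I)\le\psi(n\mu(I))$, we also have
$$\mathbb E\operatorname{osc}_Ig_n\le C\psi(n\mu(I)). \tag{9}$$

### 5.1 Compact support

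After an affine change of variable, assume $\operatorname{supp}\mu\subset(0,1)$. Let $D_*$ be the defect of the partition of $\mathbb R$ into $[0,1)$ and its complement. Write $\mathcal D_k=\mathcal D_k([0,1))$, and let $\sum_I$ run over all these intervals. By (5),
$$M_n=D_*(g_n)+\sum_ID_I(g_n). \tag{10}$$
By Lemma 5 and (K1), $n^{-1/2}\mathbb ED(g_n)\to\mathbb ED(G)$ for $D=D_*$ and for each $D=D_I$.

*The case $\alpha>1/2$.* By (4) and (9), $n^{-1/2}\mathbb E|D_I(g_n)|\le C|I|^\alpha\sqrt{\mu(I)}$. The sum of these bounds over $\mathcal D_k$ is at most $C2^{k(1/2-\alpha)}$. By dominated convergence, $\mathbb EM_n/\sqrt n$ has a finite limit.

*The case $\alpha\le1/2$.* For $I\in\mathcal D_k$,
$$|I|^{-1}\mathbb ED_I(S_\lambda)=a_k(\lambda)-a_{k+1}(\lambda),\qquad a_k(\lambda):=2^{k(1-\alpha)}a(2^{-k}\lambda)\le4\lambda2^{-k\alpha}.$$
Define
$$e_I(n)=\mathbb ED_I(g_n)-\frac1{|I|}\int_I\mathbb ED_I(S_{nf(x)})\,dx.$$
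Telescoping in $k$ turns (10) into the identity
$$\mathbb EM_n=\int_0^1a(nf(x))\,dx+\mathbb ED_*(g_n)+\sum_Ie_I(n). \tag{11}$$
The function $\sqrt f\log f$ is integrable on $[0,1]$, and $\int_0^1\log(2+nf)\le\log(2+n)$. So Proposition 6 gives, for some constant $d_1$,
$$\int_0^1a(nf)=c_\alpha b_n\int f^{1-\alpha}+d_1\sqrt n+O(\log n). \tag{12}$$

Let $\mu^{\rm s}$ be the singular part of $\mu$, and put
$$\varepsilon_I=\mu^{\rm s}(I)+\frac1{|I|}\int_I\int_I|f(x)-f(y)|\,dx\,dy,\qquad\eta_k=\sum_{I\in\mathcal D_k}\sqrt{|I|\varepsilon_I}.$$
By (4), (8) and Jensen's inequality,
$$|e_I(n)|\le C|I|^\alpha\big(\sqrt n\,\mu(I)+\psi(n\varepsilon_I)\big). \tag{13}$$
We have $\sum_{I\in\mathcal D_k}\varepsilon_I\le2$. By Cauchy–Schwarz,
$$\eta_k\le\sum_{I\in\mathcal D_k}\sqrt{|I|\mu^{\rm s}(I)}+\Big(2\sup_{|h|\le2^{-k}}\int|f(x+h)-f(x)|\,dx\Big)^{1/2}. \tag{14}$$
The second term tends to $0$. The first is the integral of the function equal to $\sqrt{\mu^{\rm s}(I)/|I|}$ on each $I\in\mathcal D_k$. These functions tend to $0$ almost everywhere and are bounded in $L^2$, so their integrals tend to $0$. Thus $\eta_k\to0$.

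Fix $T\ge1$. In (13), use $\psi(x)\le\sqrt x$ when $2^k\le Tn$, and $\psi(x)\le x$ otherwise. This gives
$$\sum_I|e_I(n)|\le C\sqrt n+C\sqrt n\sum_{2^k\le Tn}2^{k(1/2-\alpha)}\eta_k+CT^{-\alpha}n^{1-\alpha}.$$
The first two terms are $o(b_n)$. Letting $n\to\infty$ and then $T\to\infty$, we obtain from (11) and (12) that
$$\mathbb EM_n/b_n\to c_\alpha\int f^{1-\alpha}. \tag{15}$$

**Proof of Theorem 3.** Under its hypothesis, (14) gives $\eta_k\le C2^{-ks/2}$. By (13),
$$n^{-1/2}|e_I(n)|\le C|I|^\alpha\big(\mu(I)+\sqrt{\varepsilon_I}\big).$$
The sum of the right side over $I$ is at most $C\sum_k(2^{-k\alpha}+2^{k(1-2\alpha-s)/2})$, which is finite. For each $I$, (4), (K1) and (K2) give
$$n^{-1/2}e_I(n)\to\mathbb ED_I(G)-\mathbb ED_I(W)\,\frac1{|I|}\int_I\sqrt{2f}.$$
Dominated convergence in (11), together with (12), proves the expansion. The limit in law then follows from Theorem 2. ∎

### 5.2 Unbounded support

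Let $\alpha\in(0,1)$ and $h_j=\mathbb P(|X|\ge2^j)$. Condition (T) is equivalent to
$$\sum_{j\ge0}2^{j\alpha}h_j^\theta<\infty.$$
Raising the terms to the power $1/\theta>1$ shows that (T) implies
$$\mathbb E|X|^{\alpha/\theta}<\infty. \tag{16}$$

Let $J=[2^j,2^{j+1})$ or $J=[-2^{j+1},-2^j)$. Then $\|g_n1_J\|\le A_J(g_n)+|J|^\alpha\sup_J|g_n|$. Bound the first term by (5), (4), (9) and the concavity of $\psi$. Bound the second by (9) on a half-line. For $n\ge2$ this gives
$$\mathbb E\|g_n1_J\|\le C2^{j\alpha}\sum_{k\ge0}2^{k(1-\alpha)}\psi(2^{-k}nh_j)\le C\,2^{j\alpha}h_j^\theta\,b_n.$$
The last step follows by splitting the sum at $2^k=nh_j$.

Let $R\ge1$ be a power of $2$, and let $M_n^R=\|g_n1_{[-R,R)}\|$. This is the matching cost of the samples projected onto $[-R,R]$. Under (T),
$$\sup_{n\ge2}\frac{\mathbb E|M_n-M_n^R|}{b_n}\le C\sum_{2^j\ge R}2^{j\alpha}h_j^\theta\longrightarrow0\qquad(R\to\infty).$$

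For $\alpha\le1/2$, the projected law has absolutely continuous part $f1_{[-R,R]}$. Hölder's inequality gives $\int_Jf^{1-\alpha}\le2^{j\alpha}h_j^{1-\alpha}$, so $\int f^{1-\alpha}<\infty$. Hence (15) holds for every $\mu$ satisfying (T).

For $\alpha>1/2$, the same approximation shows that $\mathbb EM_n/\sqrt n$ has a finite limit under (T).

## 6. Proof of Theorem 1

Parts (a) and (b) follow from (15) by the standard truncation and martingale method for norms of independent sums; compare [dA].

Let $\alpha\le1/2$ and $\kappa=1/(1-\alpha)\in(1,2]$. Write $g_n=\sum_{i\le n}\xi_i$, where the $\xi_i=1_{[X_i,\infty)}-1_{[Y_i,\infty)}$ are i.i.d. and symmetric. Put $V_i=\|\xi_i\|=|X_i-Y_i|^\alpha$ and $V=V_1$. Under (T), (16) gives $\mathbb EV^\kappa<\infty$. Lévy's inequalities [LT, Proposition 2.3] state that
$$\mathbb P\big(\max_{i\le n}\|g_i\|>t\big)\le2\mathbb P(M_n>t),\qquad\mathbb P\big(\max_{i\le n}V_i>t\big)\le2\mathbb P(M_n>t). \tag{17}$$

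Fix $\eta>0$. Let $y=\eta n^{1/\kappa}$ and $M_n'=\|\sum_{i\le n}\xi_i1_{\{V_i\le y\}}\|$. Then
$$\mathbb P(M_n\ne M_n')\le n\mathbb P(V>y),\qquad\mathbb E|M_n-M_n'|\le ny^{1-\kappa}\mathbb E[V^\kappa;V>y]=o(b_n). \tag{18}$$
The $i$-th increment of the Doob martingale of $M_n'$ has absolute value at most $V_i1_{\{V_i\le y\}}+\mathbb E[V;V\le y]\le2y$. Its predictable quadratic variation is therefore at most $v=4n\mathbb E[V^2;V\le y]$.

**Part (a).** Take $\eta=1$. By (18) and Chebyshev's inequality, for large $n$,
$$\mathbb P(|M_n-\mathbb EM_n|>\varepsilon b_n)\le n\mathbb P(V^\kappa>n)+C_\varepsilon\,nb_n^{-2}\,\mathbb E[V^2;V^\kappa\le n].$$
The right side is summable along any sequence $n_k\asymp\rho^k$ with $\rho>1$. For the first term, and for the second when $\kappa<2$, summing a geometric series inside the expectation gives the bound $C\mathbb EV^\kappa$. When $\kappa=2$, the second term is $O(1/\log^2n)$.

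Let $c=c_\alpha\int f^{1-\alpha}$, $n_k=\lceil\rho^k\rceil$ and $m_k=n_{k+1}-n_k\asymp\rho^k$. By (15) and Borel–Cantelli, $M_{n_k}/b_{n_k}\to c$ almost surely. By (17) and summability along $(m_k)$, almost surely for all large $k$,
$$\max_{n_k\le n\le n_{k+1}}|M_n-M_{n_k}|\le\max_{n_k\le n\le n_{k+1}}\|g_n-g_{n_k}\|\le(c+1)b_{m_k}.$$
Now $b_{m_k}/b_{n_k}\to(\rho-1)^{1-\alpha}$ and $b_{n_{k+1}}/b_{n_k}\to\rho^{1-\alpha}$. Letting $\rho\downarrow1$ along a sequence proves almost sure convergence. Convergence in $L^1$ follows from (15) and Scheffé's lemma. The bounds on $c_\alpha$ are Proposition 7.

**Part (b).** The moment assumption implies (T). It is equivalent to $\mathbb EV^{2\kappa}<\infty$, and hence to
$$\sum_nn\,\mathbb P(V>\eta n^{1/\kappa})<\infty \tag{19}$$
for one, or every, $\eta>0$.

Freedman's inequality [Fr] says that a martingale with increments bounded by $K$ and predictable quadratic variation at most $v$ deviates from its mean by at least $x$ with probability at most $2(ev/(Kx))^{x/K}$. Take $K=2y$, $v\le Cn$ and $x=\varepsilon b_n$. Then
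$$\mathbb P(|M_n'-\mathbb EM_n'|\ge\varepsilon b_n)\le\begin{cases}2\,(C_{\varepsilon,\eta}\,n^{2\alpha-1})^{\varepsilon/(2\eta)},&\alpha<1/2,\\ 2\,(C_{\varepsilon,\eta}/\log n)^{\varepsilon\log n/(2\eta)},&\alpha=1/2.\end{cases}$$
This is summable when $\eta$ is small. With (15), (18) and (19), it proves complete convergence.

Conversely, let $\alpha<1/2$ and suppose $M_n/b_n$ converges completely to a finite constant. By (17), $\sum_n\mathbb P(\max_{i\le n}V_i>Cb_n)<\infty$ for some $C$. Since $1-(1-t)^n\ge\frac12\min(1,nt)$ for $t\in[0,1]$, this implies (19).

**Part (c).** Under (T), (16) gives $\mathbb E|X|^{2\alpha}<\infty$. Theorem 2 and Section 5.2 then show that $M_n/\sqrt n$ converges in law, with its first two moments, to $Z+\lim_n\mathbb EM_n/\sqrt n$.

Suppose (T) fails. Let $\phi_j(x)=2^{j\alpha}\min\{1,(2^{1-j}|x|-1)_+\}$. Any finite sum $\phi=\sum\pm\phi_j$ is even and satisfies $|\phi'(x)|\le2|x|^{\alpha-1}$ almost everywhere. So $[\phi]_\alpha\le2/\alpha$. By the central limit theorem, for each fixed $l$,
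$$\frac{2M_n}{\alpha\sqrt n}\ge\sum_{j=0}^l\Big|\frac1{\sqrt n}\int\phi_j\,dg_n\Big|\ \Rightarrow\ \sum_{j=0}^ls_j|N_j|.$$
Here the $N_j$ are standard normal, possibly dependent, and
$$s_j^2=2\operatorname{Var}\phi_j(X)\ge2^{2j\alpha}h_j\,\mathbb P(|X|\le2^{j-1}).$$
Thus $\Sigma_l:=\sum_{j\le l}s_j\to\infty$.

If $\sum_{j\le l}s_j|N_j|\le\varepsilon\Sigma_l/2$, then $\sum_{j\le l}s_j1_{\{|N_j|\le\varepsilon\}}\ge\Sigma_l/2$. By Markov's inequality this has probability at most $2\varepsilon$. Letting $n\to\infty$, then $l\to\infty$, then $\varepsilon\to0$ shows that $M_n/\sqrt n\to\infty$ in probability. ∎

**Corollary 8.** Let $\alpha=1/2$ and let $\mu$ have compact support. The cost $\mathrm{TSP}_n$ of the cheapest cycle alternating between the two samples satisfies
$$\frac{\mathrm{TSP}_n}{\sqrt n\log n}\to2c_{1/2}\int\sqrt f\qquad\text{almost surely and in }L^1.$$

*Proof.* For points in $[0,1]$, [GT, Lemma 3.3] gives $0\le\mathrm{TSP}_n-2M_n\le1+\sqrt n$. Rescale and apply Theorem 1(a). ∎
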